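# Ground States of the S-duality Twist from a Single Chern–Simons Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N=4$ $U(n)$ super Yang–Mills theory on a circle with a duality twist of order $r=3,4,6$. Ganor, Hong and Tan matched most of its ground states on $T^2$ with a direct sum of Chern–Simons Hilbert spaces. For every $n<r$ we give one spin Chern–Simons theory whose Hilbert space is the entire space of ground states, including the sector that they left unresolved. The proof shows that, for all $n$, the localized type-IIA strings build the basic representation of affine $E_6$, $E_7$ or $E_8$. We also compute the twisted partition function of the gauge theory at every genus. It agrees with the same Chern–Simons theory and excludes a splitting into superselection sectors. For $U(2)$ at $\tau=i$ the anyons are those of the Moore–Read state.

## 1. Introduction

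In this paper we ask which topological theory describes $N=4$ $U(n)$ super Yang–Mills theory (SYM) on a circle with S-duality twisted boundary conditions. The compactification was introduced in [2] and is expected to be gapped when $n$ is smaller than the order $r$ of the twist.

Ganor, Hong and Tan [1] found its ground states on $T^2$ from a type-IIA dual, where they are states of strings with total winding number $n$. Each partition of $n$ gives a sector. They matched most sectors with Chern–Simons Hilbert spaces by comparing modular transformations and discrete symmetries, and suggested that these are superselection sectors. The sector $\mathcal H_{(2,2)}$ for $r=6$ was not identified, and no rule for the groups and levels was found. Wilson loop eigenvalues were later found to disagree with the proposal [3].

Much has since been learned about related problems. The abelian theory was solved for more general twists in [4]. The duality wall of Gaiotto and Witten [5] gives an $S^3$ partition function for twists of infinite order [6]. Gauge group $SU(2)$ has been treated by localization, and its finite-order twists are known to flow to unitary topological theories [7]. Recent work on modular data concerns $SU(2)$ with twists of infinite order [8].

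The closest proposal at general rank is that of Kaidi, Zafrir and Zheng [9]. From moduli spaces and branes they argued that the $\mathfrak{su}(n)$ compactification is an ABJ theory, which for $n<r$ reduces to one supersymmetric Chern–Simons factor of rank $n$ and level $r$. Our action, (2.4) below, has three such factors, and the first has rank $n-1$.

We establish three results.

1. For all $n<r$, the full type-IIA Hilbert space is equivalent to the torus Hilbert space of (2.4), as a representation of the modular group and of the discrete symmetries.
2. The localized type-IIA states of all winding numbers, tensored with $\mathbb C^r$, form the basic representation of an exceptional affine algebra.
3. For all $n<r$, the vacua of the gauge theory are in explicit bijection with the states of (2.4). The bijection preserves the spins and the contributions to the partition function at every genus.

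The first two are algebraic statements, which we prove starting from the matrices of [1]. The third is derived from standard properties of supersymmetric compactifications, listed in §5.1. We do not construct the renormalization group flow itself.

Several tools are borrowed. Modular data are extracted from flat connections and their torsions in [10]. The groups of §5.2 and their relation to affine Dynkin diagrams appear in [11]. The automorphisms of §4.2 form a commuting triple of the kind classified in [12], and related modular actions appear in [13]. The Fock space construction of §4.3 is due to Kac and Peterson [15].

In §2 we set up the problem and write down the action, and in §3 we quantize it. In §4 we prove the first two results. In §5 we derive the third and compute Wilson loops. We collect the answers and some open problems in §6.

## 2. The problem

### 2.1 S-duality twist: notation

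The twist is an element $\mathbf g\in SL(2,\mathbb Z)$ of order $r$, combined with the R-symmetry element
$$
\mathrm{diag}(e^{i\upsilon/2},e^{i\upsilon/2},e^{i\upsilon/2},e^{-3i\upsilon/2}),\qquad \upsilon=2\pi/r. \tag{2.1}
$$
Set $\omega=e^{i\upsilon}$. The element $\mathbf g$ rotates the torus $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ by $\omega$. It has $k$ fixed points, and $E/\mathbb Z_r$ is a sphere with three orbifold points of orders $p_i$:
$$
(r;k;p_1,p_2,p_3)=(3;3;3,3,3),\quad(4;2;4,4,2),\quad(6;1;6,3,2).
$$
In each case $p_1=r$ and $\sum_i1/p_i=1$.

### 2.2 Type-IIA ground states

A string whose winding number $m$ is not divisible by $r$ is localized. Its space of ground states $\mathcal F_m$ is bosonic and depends only on $m$ mod $r$. Define $\mathcal H(n)$ by
$$
\bigoplus_{n\ge0}\mathcal H(n)=\mathrm{Sym}\Big(\bigoplus_{m>0,\ r\nmid m}\mathcal F_m\Big),
$$
graded by total winding number. For $n<r$ this is the whole space of ground states. It carries the modular generators $\mathcal S,\mathcal T$ and the $\mathbb Z_k$ momentum and winding operators $\mathcal U,\mathcal V$.

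The phase of $\mathcal S$ on each $\mathcal F_m$ is left open in [1]. We fix it uniquely by
$$
(\mathcal S\mathcal T)^3=\mathcal S^2. \tag{2.2}
$$
(For $r=3$ this convention uses the inverse of the matrix called $\mathcal S$ there.) The formulas in §3 and Appendix A of [1] then have the following properties.

- **(a)** $\mathcal F_m$ has an orthonormal basis $\mathcal U^av$, $0\le a<k$, with one more state $w$ when $\gcd(m,r)>1$.
- **(b)** $\mathcal Tv=v$, and $\mathcal T=\omega^{-m}$ on the orthogonal complement of $v$.
- **(c)** $\mathcal U^k=\mathcal V^k=1$, $\mathcal V\mathcal U=e^{2\pi im/k}\mathcal U\mathcal V$ and $\mathcal Vv=v$. For $k=2$, $\mathcal Vw=-w$.
- **(d)** $\mathcal Sv$ is $\mathcal U$-invariant and is not orthogonal to $w$.

For $r=3,6$ the string $v$ sits at $z=0$. For $r=4$ it sits at $z=\frac12(1+i)$, and we have multiplied $\mathcal T,\mathcal U,\mathcal V$ by $\omega^{-m},(-1)^m,(-1)^m$. These factors are overall phases on $\mathcal H(n)$.

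**Properties (a)–(d) and (2.2) determine the unitary operators $\mathcal S,\mathcal T,\mathcal U,\mathcal V$ up to equivalence.** To see this, put $\mathcal T'=\mathcal S\mathcal T\mathcal S^{-1}$. Equation (2.2) gives
$$
\mathcal T\mathcal T'\mathcal T=\mathcal T'\mathcal T\mathcal T'=\mathcal S^{-1}.
$$
By (b), $\omega^m\mathcal T$ and $\omega^m\mathcal T'$ are complex reflections along $v$ and $u=\mathcal Sv$. By (d), $u=\alpha\sum_a\mathcal U^av+\beta w$, and if $w$ is present then $\beta\neq0$ and $\mathcal Uw=w$.

If $\dim\mathcal F_m>1$, then $u$ is not parallel to $v$, and the braid relation forces $|\alpha|=|1-\omega^m|^{-1}$. This fixes $|\beta|$, and the phase of $\beta/\alpha$ can be absorbed in $w$. Hence $\mathcal T'$ and $\mathcal S$ are determined. If $\dim\mathcal F_m=1$, all four operators equal $1$.

### 2.3 A Chern–Simons action

For $1\le n<r$, set $(n_1,n_2,n_3)=(n-1,n,n)$ and write
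$$
n_i=f_ip_i+l_i,\qquad 0\le l_i<p_i,\qquad x=n-\sum_if_i. \tag{2.3}
$$
Let $B_i$ be a $U(l_i)$ gauge field and $C$ a $U(1)$ gauge field. The action is
$$
I=-\frac1{4\pi}\int\Big\{\sum_i\Big[(p_i-l_i)\,\mathrm{CS}(B_i)+\mathrm{tr}B_i\,d\,\mathrm{tr}B_i+2C\,d\,\mathrm{tr}B_i\Big]+x\,C\,dC\Big\}, \tag{2.4}
$$
where $\mathrm{CS}(B)=\mathrm{tr}(B\,dB-\frac{2i}3B^3)$. For $n=1$ its level matrix is, up to orientation, the $3\times3$ matrix obtained from the $(2,0)$-theory in §7.2 of [1].

We will use two identities:
$$
x-\sum_i\frac{l_i}{p_i}=\frac1r,\qquad\qquad \sum_i\frac{l_i(p_i-l_i)}{p_i}=1+\frac{2n-1}{r}. \tag{2.5}
$$
The first follows from $\sum1/p_i=1$. The second is checked by substituting the ten triples $(l_1,l_2,l_3)$ in Table 2.

## 3. Chern–Simons theory on $T^2$

### 3.1 The Hilbert space

The states on $T^2$ are the Weyl-antisymmetric states of the abelian theory on the maximal torus, with levels shifted by the dual Coxeter numbers [16]. For (2.4) the shifted level matrix is $-K$, where
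$$
K(u,\gamma)=\sum_{i,a}p_iu_{ia}^2+2\gamma\sum_{i,a}u_{ia}+x\gamma^2=\sum_{i,a}p_i\Big(u_{ia}+\frac\gamma{p_i}\Big)^2+\frac{\gamma^2}r. \tag{3.1}
$$
Here $e^{2\pi iu_{ia}}$ and $e^{2\pi i\gamma}$ are the holonomies of $B_i$ and $C$. It follows that $\det K=\frac1r\prod_ip_i^{l_i}$.

We take the periodic spin structure, as supersymmetry requires. The allowed holonomies then satisfy [17]
$$
p_i(u_{ia}+\tfrac12)+\gamma\in\mathbb Z,\qquad x(\gamma+\tfrac12)+\sum_{i,a}u_{ia}\in\mathbb Z.
$$
The first condition gives $u_{ia}=(j_{ia}-\gamma)/p_i-\frac12$ with integer $j_{ia}$. Since $x-\sum l_i=1-2n+\sum f_i(p_i-1)$, the second forces $\gamma\equiv r/2$ mod $1$. With $\gamma=r/2$ it becomes
$$
\sum_i\Big(\sum_{j\in I_i}\frac j{p_i}+\frac{f_i(p_i-1)}2\Big)\in\mathbb Z,\qquad I_i=\{j_{ia}\}. \tag{3.2}
$$
A basis is therefore labeled by triples $I=(I_1,I_2,I_3)$ of subsets $I_i\subset\mathbb Z_{p_i}$, with $|I_i|=l_i$, that obey (3.2).

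To describe the operators, define on $\mathbb C^p$
$$
P_p|j\rangle=e^{2\pi ij/p}|j\rangle,\qquad Q_p|j\rangle=|j+1\rangle,
$$
$$
T_p|j\rangle=e^{\pi ij(p-j)/p}|j\rangle,\qquad S_p|j\rangle=\frac{e^{i\phi_p}}{\sqrt p}\sum_{j'}e^{2\pi ijj'/p}|j'\rangle,
$$
with $\phi_p$ fixed by (2.2). Let $P,Q,T,S$ be the corresponding elements of $G=GL(p_1)\times GL(p_2)\times GL(p_3)$. Let $U=(Q_{p_i}^{a_i})$ and $V=(P_{p_i}^{-a_i})$, where $a=(0,1,2),(0,2,1),(0,0,0)$ for $r=3,4,6$.

We extend exterior powers by $\Lambda^{fp+l}\mathbb C^p=\det^f\otimes\Lambda^l\mathbb C^p$, and set
$$
\mathcal M_n=\Lambda^{n-1}\mathbb C^{p_1}\otimes\Lambda^n\mathbb C^{p_2}\otimes\Lambda^n\mathbb C^{p_3}.
$$
Condition (3.2) says that $P=1$.

The abelian theory has $\mathcal T=e^{-\pi iK}$. Its $\mathcal S$ is the Fourier transform for the bilinear form $K$, normalized by $(\det K)^{-1/2}$. We insert (3.1), absorb signs $(-1)^j$ in the basis, and antisymmetrize. Up to overall phases,
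$$
\mathcal H_{\rm CS}=\ker(P-1)\subset\mathcal M_n,\qquad \mathcal T=T,\qquad \mathcal S=\sqrt r\,\Pi S\Pi, \tag{3.3}
$$
where $\Pi$ projects on $\mathcal H_{\rm CS}$. The operators $\mathcal V=V$ and $\mathcal U=U$ are the abelian Wilson line $\prod_i(\det B_i)^{-a_i}$ on the two cycles.

The twisted partition function on $\Sigma_h\times S^1$, with $h$ the genus, is $\sum_IH_I^{h-1}$. The handle-gluing eigenvalue $H_I$ is $\det K$ divided by the product over roots [17]:
$$
H_I=\frac1r\prod_{i=1}^3\ p_i^{l_i}\prod_{j\ne j'\in I_i}\big(1-e^{2\pi i(j-j')/p_i}\big)^{-1}. \tag{3.4}
$$

### 3.2 Example: $U(2)$

For $r=4$ and $n=2$ we have $l=(1,2,0)$ and six states:

| $(I_1;I_2)$ | $(1;01)$ | $(3;03)$ | $(3;12)$ | $(1;23)$ | $(0;02)$ | $(2;13)$ |
|---|---|---|---|---|---|---|
| $H_I$ | $8$ | $8$ | $8$ | $8$ | $4$ | $4$ |
| $\mathcal T$ | $1$ | $1$ | $-1$ | $-1$ | $-i$ | $-1$ |

By (b), $\mathcal T$ has eigenvalues $1,-i,-1$ on $\mathrm{Sym}^2\mathcal F_1$ and $1,-1,-1$ on $\mathcal F_2$. The two sectors together reproduce the last row.

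## 4. $U(n)$ gauge group on $T^2$

We now show that (3.3) is equivalent to $\mathcal H(n)$. The method is to construct one representation of an affine algebra in two ways.

### 4.1 The basic representation

Let $\mathfrak e=E_6,E_7,E_8$ for $r=3,4,6$. The affine Dynkin diagram is a star with legs of lengths $p_i-1$. The affine node ends the first leg, and the central node $\alpha_*$ has mark $r$.

We grade the affine algebra $\hat{\mathfrak e}$ and its basic representation $\mathcal L=\bigoplus_{n\ge0}\mathcal L_n$ by the number of times $\alpha_*$ is subtracted. The degree-zero subalgebra contains $\mathfrak e_0=\bigoplus_i\mathfrak{sl}(p_i)$. We use two standard facts [14, Chapters 8 and 12].

- The algebra $\hat{\mathfrak e}$ is the centrally extended loop algebra of a $\mathbb Z_r$-grading of $\mathfrak e$, whose degree-zero part is $\mathfrak e_0$. For $r\nmid m$, the generators that raise the degree by $m$ form
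$$
\mathfrak e_m=\Lambda^m\mathbb C^{p_1}\otimes\Lambda^m\mathbb C^{p_2}\otimes\Lambda^m\mathbb C^{p_3}. \tag{4.1}
$$
- Let $\delta$ be the imaginary root. If $\mu$ is a weight of $\mathcal L$ and $\mu+\delta$ is not, then $\mu$ is Weyl-conjugate to the highest weight $\Lambda_0$. It then has multiplicity one, and $\mu^2=0$.

We have $\mathcal L_0=(\mathbb C^r)^*$, so $\mathcal L_n$ has charges $(n-1,n,n)$ under the centers of the groups $SL(p_i)$. We extend their action to $G$ by letting scalars $(c_1,c_2,c_3)$ act on $\mathcal L_n$ as $c_1^{n-1}c_2^nc_3^n$. Then (4.1) holds as a representation of $G$.

Take $1\le n<r$ and a weight $\mu$ of $\mathcal L_n$. Subtracting $\delta$ raises the degree by $r$, so $\mu+\delta$ is not a weight. Write $\mu=\Lambda_0-\frac nr\delta-\bar\alpha$, with $\bar\alpha$ in the span of the roots of $\mathfrak e_0$. A bar denotes projection on that span. The condition $\mu^2=0$ gives
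$$
\bar\mu^2=\bar\Lambda_0^2+\frac{2n}r=\frac{r-1}{r}+\frac{2n}r=\sum_i\frac{l_i(p_i-l_i)}{p_i},
$$
where we used (2.5). This is the smallest norm allowed by the charges under the centers. It is attained only by the weights of $\mathcal M_n$, which form one Weyl orbit. Hence
$$
\mathcal L_n\simeq\mathcal M_n\qquad(1\le n<r). \tag{4.2}
$$

### 4.2 Single-particle states

The commutator of $P$ and $Q$ is the triple of scalars $(e^{2\pi i/p_i})$. Their product is $1$, so $P$ and $Q$ commute on $\hat{\mathfrak e}$. Let $\mathfrak a_m\subset\mathfrak e_m$ be the subspace invariant under both.

The operators $S,T,U,V$ preserve $\mathfrak a_m$. Indeed, $S$ exchanges $P$ and $Q$ up to inversion. Next,
$$
T_pQ_pT_p^{-1}=e^{\pi i(p-1)/p}Q_pP_p^{-1},
$$
and the three phases multiply to $1$. Finally, $U$ and $V$ commute with $P$ and $Q$ because $\sum a_i/p_i\in\mathbb Z$.

The shift $m\to m+r$ tensors $\mathfrak e_m$ with the character $\prod_i\det^{r/p_i}$. We have
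$$
\det P_p=\det Q_p=(-1)^{p-1},\qquad \det T_p=e^{2\pi i(p^2-1)/12}.
$$
The character is therefore trivial on $P,Q,U,V,T$, and by (2.2) on $S$. So $\mathfrak a_m$ depends only on $m$ mod $r$. It vanishes for $r\mid m$, since no nonzero traceless matrix commutes with both $P_p$ and $Q_p$.

For $0<m<r$, the $P$-invariant basis vectors $e_J$ of (4.1) are labeled by triples of subsets. They obey (3.2) with $(m,m,m)$ in place of $(n_1,n_2,n_3)$. The operator $Q$ shifts all entries by one. Table 1 lists one triple from each orbit.

| $r$ | $m$ | $v$ | other orbits of length $r$ | $w$ |
|---|---|---|---|---|
| 3 | 1 | $(0;0;0)$ | $(0;1;2),\ (0;2;1)$ | |
| 3 | 2 | $(01;01;01)$ | $(01;12;02),\ (01;02;12)$ | |
| 4 | 1 | $(0;0;0)$ | $(0;2;1)$ | |
| 4 | 2 | $(01;01;\emptyset)$ | $(01;23;\emptyset)$ | $(02;13;\emptyset)$ |
| 4 | 3 | $(012;012;0)$ | $(012;023;1)$ | |
| 6 | 1 | $(0;0;0)$ | | |
| 6 | 2 | $(01;01;\emptyset)$ | | $(03;12;\emptyset)$ |
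| 6 | 3 | $(012;\emptyset;0)$ | | $(024;\emptyset;1)$ |
| 6 | 4 | $(0123;0;\emptyset)$ | | $(0134;2;\emptyset)$ |
| 6 | 5 | $(01234;01;0)$ | | |

*Table 1. Orbits of $Q$ on the $P$-invariant basis vectors of $\mathfrak e_m$.*

The four short orbits $w$ are stabilized by $Q^2,Q^3,Q^2,Q^3$, in the order listed. These act on the three tensor factors with signs $(-,-,+)$, $(-,+,-)$, $(+,+,+)$, $(+,+,+)$. Each product is $+1$, so every orbit sum is nonzero. The normalized sums form a basis of $\mathfrak a_m$.

We can now check the properties of §2.2.

- **(a)** The table shows that $U$ cyclically permutes the $k$ long orbits, and that $w$ occurs exactly when $\gcd(m,r)>1$.
- **(b)** Adding the exponents $j(p_i-j)/2p_i$, including the determinant factors, gives $T=1$ on $v$ and $T=\omega^{-m}$ on all other entries. For example, $(03;12;\emptyset)$ gives $\frac9{12}+\frac8{12}+\frac3{12}\equiv-\frac26$.
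- **(c)** We have $VU=e^{-2\pi im\sum a_i^2/p_i}UV=e^{2\pi im/k}UV$. The eigenvalues of $V$ on $v$ and $w$ are read from the table.
- **(d)** Since $Vv=v$, the vector $Sv$ is $U$-invariant. Let $e_J$ and $e_{J'}$ be the listed representatives of $v$ and $w$. The vector $Se_J$ is $Q$-invariant, so $\langle w|S|v\rangle$ is a nonzero multiple of $\langle e_{J'}|S|e_J\rangle$. The sets $J_i$ are consecutive, so this is a product of nonzero Vandermonde determinants.

We conclude that $\mathfrak a_m\simeq\mathcal F_m$, with $S,T,U,V$ acting as $\mathcal S,\mathcal T,\mathcal U,\mathcal V$.

### 4.3 Multi-particle states

The space $\mathfrak a=\bigoplus_{m=1}^{r-1}\mathfrak a_m$ is the subalgebra of $\mathfrak e$ fixed by a finite group. It is therefore reductive in $\mathfrak e$, and the Killing form is nondegenerate on it. The grading automorphism acts on $\mathfrak a$ without fixed vectors. Every automorphism of a nonzero semisimple algebra has a fixed vector, so $\mathfrak a$ is abelian.

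By Table 1 its dimension is $6$, $7$ or $8$, so it is a Cartan subalgebra. The modes $\mathfrak a_m$, $m\in\mathbb Z$, thus form a Heisenberg algebra with no zero modes.

For a graded Cartan subalgebra with no degree-zero part, the basic representation is the Fock space tensored with a space of vacua lying in a single degree [15]. The reason is that at level one the stress tensor of $\hat{\mathfrak e}$ equals that of its Cartan currents, so all Fock vacua have the same energy. Since $\mathcal L_0$ consists of vacua, it is the whole vacuum space. Therefore, **for every $n\ge0$,**
$$
\mathcal L_n\simeq\mathcal L_0\otimes\mathcal H(n). \tag{4.3}
$$
The map is given by acting with creation operators on $\mathcal L_0$. Hence $S,T,U,V$ act as tensor products, and $P,Q$ act on $\mathcal L_0$ alone.

The operator $P$ has a single invariant vector $e\in\mathcal L_0$. It is also invariant under $T,U,V$, and $|\langle e|S|e\rangle|=r^{-1/2}$. For $n<r$, equations (4.2) and (4.3) give
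$$
\ker(P-1)=e\otimes\mathcal H(n),\qquad \Pi S\Pi=\langle e|S|e\rangle\,\mathcal S .
$$
Comparing with (3.3), we reach our main result: **for $n<r$ there is a unitary map $\mathcal H(n)\simeq\mathcal H_{\rm CS}$ that intertwines $\mathcal S,\mathcal T,\mathcal U,\mathcal V$, each up to one overall phase.**

The map does not depend on the complex structure of $T^2$, unlike the change of basis needed in §6.4 of [1]. The sectors of [1] become invariant subspaces of one reducible modular representation. In particular, $\mathcal H_{(2,2)}=\mathrm{Sym}^2\mathfrak a_2$ is a three-dimensional subspace of the ten-dimensional Hilbert space for $r=6$, $n=4$.

## 5. $U(n)$ gauge group on a Riemann surface

The torus alone does not distinguish one theory from a direct sum. We therefore turn to higher genus, working directly in the gauge theory.

### 5.1 Reduction to a $\sigma$-model

Regard $N=4$ SYM as an $N=2$ theory. Then (2.1) is a $U(1)_r$ rotation times an element of the flavor $SU(2)$, and it preserves $SU(2)_R$. We use $SU(2)_R$ to twist the theory on $\Sigma_h\times S^1_\beta\times S^1_R$, with the duality twist on $S^1_R$. We also turn on a generic flavor holonomy $t$ around $S^1_\beta$.

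We rely on three standard inputs.

**(i)** On $S^1_\beta$ the theory reduces to a $\sigma$-model on its Coulomb branch, together with a free hypermultiplet that does not contribute below. In a generic complex structure the target is [18]
$$
M_t=\big\{X,Y\in GL(n,\mathbb C):\ XYX^{-1}Y^{-1}\sim\mathrm{diag}(t,\dots,t,t^{1-n})\big\}/GL(n,\mathbb C).
$$
These are flat connections on $E\setminus\{0\}$. Duality acts by mapping classes, and the Wilson loop on $S^1_\beta$ is $\mathrm{tr}X$.

**(ii)** The twisted partition function is independent of $\beta/R$ and localizes on the fixed points of $\mathbf g$ in $M_t$. For $n<r$ these stay in a compact region, even as $t\to1$. This is because the twist multiplies each Coulomb branch coordinate $\mathrm{tr}\,\phi^j$, $1\le j\le n$, by a nontrivial phase.

**(iii)** The twisted $\sigma$-model is Rozansky–Witten theory. Its space of states on $\Sigma_h$ is the cohomology of $(\Lambda^\bullet TM_t)^{\otimes h}$ [19].

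By the holomorphic Lefschetz formula, a nondegenerate fixed point $\rho$ contributes $\det(1-\mathbf g)^h/\det(1-\mathbf g)$. Up to an overall sign convention,
$$
Z_h=\sum_\rho H_\rho^{h-1},\qquad H_\rho=\det\big(1-\mathbf g\,\big|\,T_\rho M_t\big). \tag{5.1}
$$

### 5.2 Ground states

Every point of $M_t$ is an irreducible representation. Otherwise the commutator would have determinant $t^d$ or $t^{d-n}$ on an invariant subspace of dimension $0<d<n$, and neither equals $1$.

By Schur's lemma, a fixed point $\rho$ extends to the orbifold fundamental group of $(E\setminus\{0\})/\mathbb Z_r$. It is thus described by matrices with
$$
A_1A_2A_3=1,\qquad A_2^{p_2}=A_3^{p_3}=1,\qquad A_1^r\sim\mathrm{diag}(t,\dots,t,t^{1-n}). \tag{5.2}
$$
Conversely, each solution of (5.2) gives a fixed point.

The extension is unique up to powers of the character $\psi(A_i)=e^{2\pi i/p_i}$. Write $t=s^r$. We remove the ambiguity by requiring $A_1=s^{1-n}$ on the distinguished eigenline.

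Let $W_1$ be the representation of $\mathbb Z_{p_1}$ defined by $A_1/s$ on the complementary eigenspace. Let $W_2,W_3$ be the representations of $\mathbb Z_{p_2},\mathbb Z_{p_3}$ defined by $A_2,A_3$. Then $\dim W_i=n_i$, which explains the shift by one in (2.3). Let $\mu_{ij}$ be the multiplicity of $e^{2\pi ij/p_i}$ in $W_i$.

The tangent space $T_\rho M_t$ is $H^1$ of the sheaf on $E$ given by $\mathrm{End}\,\rho$ away from the origin, with stalk $\mathbb C\oplus\mathrm{End}\,W_1$ at the origin. Both $H^0$ and $H^2$ are the trivial representation of $\mathbb Z_r$.

We compute the equivariant Euler characteristic by cutting $E$ into the three special orbits and their complement. The complement is a free cover of a sphere with three punctures, so it contributes $-n^2$ copies of the regular representation $\mathrm{Reg}_r$. Each special orbit contributes the representation induced from its stalk. This gives
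$$
T_\rho M_t=1+n^2\,\mathrm{Reg}_r-\sum_i\mathrm{Ind}_{\mathbb Z_{p_i}}^{\mathbb Z_r}\mathrm{End}\,W_i. \tag{5.3}
$$

The invariant part has dimension $1+n^2-\sum\mu_{ij}^2$, which cannot be negative. On the other hand, (2.5) gives
$$
\sum_{i,j}\mu_{ij}^2\ \ge\ \sum_i\frac{n_i^2+l_i(p_i-l_i)}{p_i}=n^2+1. \tag{5.4}
$$
So equality holds, and every fixed point is nondegenerate. Equality means that $\mu_{ij}=f_i+1$ on a subset $I_i$ of size $l_i$, and $\mu_{ij}=f_i$ elsewhere. The condition $\det(A_1A_2A_3)=1$ is then exactly (3.2).

Each triple $I$ occurs at most once, by the rigidity argument of [21]. For two solutions with the same eigenvalues, the sheaf of homomorphisms on the sphere has Euler characteristic $-n^2+1+\sum\mu_{ij}^2=2$. So its $H^0$ or $H^2$ is nonzero, and the two irreducible solutions are isomorphic.

For existence we use a theorem of Simpson [20]. Take three semisimple conjugacy classes in $GL(n,\mathbb C)$, $n\ge2$, whose determinants multiply to $1$. Then $A_1A_2A_3=1$ has a solution in these classes provided that:

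- the first class has distinct eigenvalues;
- no choice of $d$ eigenvalues from each class, with $0<d<n$, has product $1$;
- the dimensions of the classes add up to at least $2n^2-2$;
- the largest multiplicities in the second and third classes add up to at most $n$.

The first two conditions hold because $s$ is generic and $f_1=0$. The third is the equality in (5.4). The fourth reads $\lceil n/p_2\rceil+\lceil n/p_3\rceil\le n$, which holds for $2\le n<r$. For $n=1$ existence is immediate.

Thus **the vacua of the gauge theory are in bijection with the Chern–Simons states of §3.1.**

### 5.3 The partition function

Let $N_i$ be the representation of $\mathbb Z_{p_i}$ with eigenvalues $e^{2\pi i(j'-j)/p_i}$, where $j\in I_i$ and $j'\notin I_i$. The multiplicities found above give
$$
\mathrm{End}\,W_i=\frac{n_i^2+l_i(p_i-l_i)}{p_i}\,\mathrm{Reg}_{p_i}-N_i.
$$
Using (5.4), equation (5.3) becomes
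$$
T_\rho M_t=\sum_i\mathrm{Ind}\,N_i-(\mathrm{Reg}_r-1).
$$
The determinant of $1-\mathbf g$ on $\mathrm{Reg}_r-1$ is $r$. On $\mathrm{Ind}\,N_i$ it equals the corresponding determinant for the generator of $\mathbb Z_{p_i}$ on $N_i$. Hence
$$
H_\rho=\frac1r\prod_i\ \prod_{j\in I_i,\ j'\notin I_i}\big(1-e^{2\pi i(j'-j)/p_i}\big)=H_I. \tag{5.5}
$$
The last step compares with (3.4), using $\prod_{j'\ne j}(1-e^{2\pi i(j'-j)/p})=p$. **The twisted gauge theory and the Chern–Simons theory (2.4) therefore have the same partition function at every genus.**

The values are listed in Table 2, and in every row $\sum_IH_I^{-1}=1$. For a Chern–Simons theory this sum is the squared norm of a row of the unitary modular matrix (compare [10]). A direct sum of $N$ such theories would give $N$. The sectors of [1] are thus not superselection sectors of the 2+1D theory.

As a separate check, the largest $H_I$ in each row is $\prod_{j=1}^n|1-\omega^j|^2$. This is the value of $|Z_{S^3}|^{-2}$ obtained by continuing the result of [6] to a twist of finite order.

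### 5.4 The action of $\mathcal T$

The eigenvalue of $\mathcal T$ on a vacuum is its response to one unit of Kaluza–Klein flux for $S^1_\beta$ [17], evaluated as $t\to1$. In that limit the target becomes the $n$-th symmetric product of the $U(1)$ Coulomb branch. A vacuum becomes a $\mathbb Z_r$-invariant collection of $n$ points on the torus of electric and magnetic holonomies.

For one $U(1)$ factor, the momentum density along $S^1_\beta$ is the Poynting vector. It is the pullback of the unit area form on this torus. The required phase is therefore the eigenvalue of $\mathbf g$ on the fiber of a line bundle of degree one. On the symmetric product we take the tensor product of the $n$ fibers.

We choose the line bundle with an invariant section that vanishes at the origin. The other invariant choices multiply $\mathcal T$ by a power of $\mathcal V$, an ambiguity already present in [1]. Away from the origin the section trivializes the action. At the origin the fiber is the tangent line, on which $\mathbf g$ acts as $\omega$, in the orientation for which $n=1$ gives $U(1)_k$. Up to an overall phase,
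$$
\mathcal T_\rho=\omega^{m_0-n}, \tag{5.6}
$$
where $m_0$ is the number of points at the origin.

We now compare with (3.3). As $s\to1$, the character of the solution (5.2) tends to that of a semisimple representation of $\mathbb Z^2\rtimes\mathbb Z_r$. The eigenvalue of $T$ on the state $I$ is the product of $e^{\pi ij(p_i-j)/p_i}$ over all eigenvalues $e^{2\pi ij/p_i}$ of the limiting $A_i$. The distinguished eigenvalue contributes $1$. This product is multiplicative under direct sums, so it suffices to evaluate it on irreducible summands.

A summand of dimension $m<r$ is induced from an orbit of $m$ characters of $\mathbb Z^2$. For $m=1$ its eigenvalues lie in one of the $m=1$ orbits of Table 1, and the orbit $v$ corresponds to the origin. For $m>1$ the summand is invariant under tensoring with $\psi^{r/m}$, and no $A_i$ is scalar. This forces its eigenvalues to lie in the short orbit $w$.

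By property (b), a summand contributes $1$ at the origin and $\omega^{-m}$ elsewhere. The total is (5.6), so **the spins agree vacuum by vacuum.**

### 5.5 Wilson loop operators

Put $d=r/p_2$. Up to orientation and the action of $\mathbb Z_r$, the electric cycle of $E$ is $X=A_1^dA_2^{-1}$. Let $y_j=\mathrm{tr}(A_1^jA_2^{-1})$. The relations (5.2) give:

- $y_0=\mathrm{tr}A_2^{-1}$ and $y_{-1}=\mathrm{tr}A_3$ in all cases;
- $y_{-2}=\mathrm{tr}A_2$ for $r=4,6$;
- $y_{-3}=\mathrm{tr}A_1$ and $y_1=\mathrm{tr}A_1^{-1}$ for $r=6$.

These are the $r-1$ values that precede $y_d$. Since $n<r$, the Cayley–Hamilton theorem determines the Wilson loop in every vacuum:
$$
\mathrm{tr}X=\sum_{j=1}^n(-1)^{j-1}\,\mathrm{tr}(\Lambda^jA_1)\,y_{d-j}. \tag{5.7}
$$

In the example of §3.2, with $I_1=\{j\}$, this reads
$$
\mathrm{tr}X=(s\,i^{\,j}+s^{-1})\,\mathrm{tr}A_2^{-1}.
$$
At $s=1$ the eigenvalues are $2,2,-2,-2,0,0$. The Wilson loop of SYM thus acts as a sum of two Chern–Simons lines with opposite flavor charges, and should not be compared with a single line.

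## 6. Discussion

We have shown that the action (2.4) reproduces the whole torus Hilbert space of the twisted compactification for $n<r$. It also reproduces the spins and the partition functions at all genera. Granting the mass gap assumed in [1], we identify it as the low-energy theory, up to an invertible factor. This last step is an inference from the matching of these data.

| $r$ | $n$ | $(l_1,l_2,l_3;x)$ | equivalent theory | states | $H_I$ (multiplicity) |
|---|---|---|---|---|---|
| 3 | 1 | $(0,1,1;1)$ | $U(1)_3$ | 3 | $3\,(3)$ |
| 3 | 2 | $(1,2,2;2)$ | $\mathbb Z_3$ gauge theory | 9 | $9\,(9)$ |
| 4 | 1 | $(0,1,1;1)$ | $U(1)_2$ | 2 | $2\,(2)$ |
| 4 | 2 | $(1,2,0;1)$ | $[SU(2)_2\times U(1)_{-8}]/\mathbb Z_2$ | 6 | $8\,(4),\ 4\,(2)$ |
| 4 | 3 | $(2,3,1;2)$ | $U(1)_2\times[SU(2)_2\times U(1)_{-8}]/\mathbb Z_2$ | 12 | $16\,(8),\ 8\,(4)$ |
| 6 | 1 | $(0,1,1;1)$ | trivial | 1 | $1\,(1)$ |
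| 6 | 2 | $(1,2,0;1)$ | $U(1)_{-3}$ | 3 | $3\,(3)$ |
| 6 | 3 | $(2,0,1;1)$ | $[SU(2)_{-4}\times U(1)_{-4}]/\mathbb Z_2$ | 5 | $12\,(2),\ 4\,(2),\ 3\,(1)$ |
| 6 | 4 | $(3,1,0;1)$ | $[SU(3)_3\times U(1)_{-9}]/\mathbb Z_3$ | 10 | $36\,(3),\ 9\,(6),\ 4\,(1)$ |
| 6 | 5 | $(4,2,1;2)$ | $[SU(2)_4\times U(1)_{-12}]/\mathbb Z_2$ | 15 | $36\,(6),\ 12\,(6),\ 9\,(3)$ |

*Table 2. The theories (2.4), which replace the direct sums of [1]. The fourth column is derived in Appendix A.*

The entry for $r=4$, $n=2$ has the anyons of the Moore–Read state [23]. The last two rows contain the two sectors that were unresolved in [1].

Some questions remain open.

1. We have not computed the gravitational Chern–Simons term, which would fix the overall phase of $\mathcal T$.
2. For $n\ge r$ we have determined the localized string states through (4.3), but not the 2+1D conformal theory. A natural conjecture replaces each factor in (2.4) by an ABJ theory of level $p_i$ and rank difference $l_i$.
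3. The affine algebra relates gauge theories of different rank. It would be interesting to realize all of its generators as operators in string theory.

## Appendix A. Simplifying the action

Write $U(l)_{a,b}=[SU(l)_a\times U(1)_{lb}]/\mathbb Z_l$. (This differs from the notation of [1].) Adding $\frac c{4\pi}\mathrm{tr}B\,d\,\mathrm{tr}B$ shifts $b$ by $lc$. The factors in (2.4) are $U(l_i)_{l_i-p_i,-p_i}$.

Level–rank duality of spin theories [22] replaces such a factor by $U(p_i-l_i)_{l_i,p_i}$ and lowers $x$ by one, up to an invertible theory. Once $x=0$, the field $C$ is a Lagrange multiplier that removes one abelian field. Below, $\beta$ is the trace of the nonabelian field, and $b^2$ stands for $\frac1{4\pi}b\,db$.

- For $n=1$, integrating out $C$ gives the trivial theory, $U(1)_{-2}\simeq U(1)_2$, and $SU(3)_{-1}\simeq U(1)_3$ for $r=6,4,3$.
- For $r=3$, $n=2$, dualize the last two factors. This leaves $3b_2^2+3b_3^2-3(b_2+b_3)^2=-6b_2b_3$, which is $\mathbb Z_3$ gauge theory.
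- For $r=4$, $n=2$, dualize the second factor. This leaves $U(2)_{2,4}$ with the term $-4\beta^2$, which is $U(2)_{2,-4}$.
- For $r=4$, $n=3$, dualize the first two. This leaves $U(2)_{2,4}$ with $4b^2-2(\beta+b)^2=2(b-\beta)^2-4\beta^2$, which is $U(1)_2\times U(2)_{2,-4}$.
- For $r=6$, $n=2$, dualize the second. The remaining level is $3-6=-3$.
- For $r=6$, $n=3$, dualize the third. This leaves $U(2)_{-4,-6}$ with $2\beta^2$, which is $U(2)_{-4,-2}$.
- For $r=6$, $n=4$, dualize the first. This leaves $U(3)_{3,6}$ with $-3\beta^2$, which is $U(3)_{3,-3}$.
- For $r=6$, $n=5$, dualize the first two. This leaves $U(2)_{4,6}$ with $3b^2-2(\beta+b)^2=(b-2\beta)^2-6\beta^2$, which is $U(2)_{4,-6}$.
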